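\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Nmax}{N_{\rm max}}
\newcommand{\cN}{\mathcal N}

\title{\bf S-matrix Bootstrap for Massless Pions:\\
The Exact Allowed Region and Logarithmic Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the bootstrap problem posed by Guerrieri, Penedones and Vieira for the
two four-derivative coefficients $\alpha,\beta$ of massless pion scattering. The
allowed region is the whole plane. For every $(\alpha,\beta)$ their ansatz
contains, at finite order, an amplitude obeying the unitarity inequalities at
all energies and spins, so the boundary seen numerically is an effect of
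truncation. We then prove that bounds do hold once one more number is given,
which measures the imaginary part of the amplitude in the low energy double
spectral region. These bounds have the conjectured logarithmic asymptotics for
both signs of $\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Analyticity, crossing and unitarity restrict the Wilson coefficients of an
effective field theory (EFT). For massive particles the restrictions can be
established by dual methods \cite{LM,GS}. For massless particles in four
dimensions, dispersive bounds that include loops are available if the EFT is
assumed to be accurate up to a given cutoff \cite{BRR,CPM}. Without such an
assumption, most of what is known beyond forward positivity comes from numerical
searches in a finite family of amplitudes. This approach was developed for pions
by Guerrieri, Penedones and Vieira \cite{GPV}, building on \cite{Paper3}. It has
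since been applied to gravitons, photons and neutral Goldstone bosons
\cite{SUGRA,Photons,Neutral}; see \cite{BGHK} for its present status. A search
of this kind approaches the allowed region from the inside and cannot by itself
exclude a point.

Here we find the allowed region for massless pions exactly. The amplitude is
described by one function $A(s|t,u)=A(s|u,t)$, with $s+t+u=0$. The isospin
amplitudes and their partial waves are
\begin{gather}
T^0=3A(s|t,u)+T^2,\qquad T^1=A(t|s,u)-A(u|s,t),\qquad T^2=A(t|s,u)+A(u|s,t),
\nonumber\\
t^I_\ell(s)=\frac1{32\pi}\int_{-1}^1 d\cos\theta\,P_\ell(\cos\theta)\,T^I,
\qquad t=-s\sin^2\tfrac\theta2 .
\end{gather}
Physical values are taken at $s+i0$, and $\ell$ always has the parity of $I$.
We call $A$ \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(i)] It is holomorphic and obeys Schwarz reflection for
$s,t,u\notin[0,\infty)$, and it is continuous up to each side of the cuts. For
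some $\epsilon>0$, $T^I=O(|s|^{2-\epsilon})$ at large $|s|$, uniformly for
bounded $t\le0$.
\item[(ii)] As $\mu=\max(|s|,|t|,|u|)\to0$ it has the chiral expansion
\cite{Weinberg,GL}
\begin{align}
A=\frac{s}{f_\pi^2}+\frac1{f_\pi^4}\bigg[&\alpha s^2+\beta(t^2+u^2)
-\frac{s^2}{32\pi^2}\log\frac{-s}{f_\pi^2}\nonumber\\
&-\frac{t-u}{96\pi^2}\Big(t\log\frac{-t}{f_\pi^2}-u\log\frac{-u}{f_\pi^2}\Big)
\bigg]+O(\mu^{5/2}).\label{chiral}
\end{align}
\item[(iii)] For all $s>0$, $\ell$ and $I$,
\begin{equation}
U^I_\ell\equiv1-|1+it^I_\ell|^2=2\IM t^I_\ell-|t^I_\ell|^2\ge0 .\label{unit}
\end{equation}
\end{enumerate}

The ansatz of \cite{GPV} consists of fixed logarithmic terms and a polynomial of
degree $\Nmax$ in conformal variables. For $\Nmax\le23$ it gave a lower bound on
$\beta$ at each $\alpha$, which changed little with $\Nmax$ except near the
origin. This curve was interpreted as a universal bound. Our first result is
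that it has no finite limit.

\begin{theorem}\label{thm1}
For every $f_\pi>0$ and every $(\alpha,\beta)\in\mathbb R^2$ there is a bounded
admissible amplitude. It can be chosen in the ansatz \eqref{ansatz} of
\cite{GPV}, with a finite $\Nmax$.
\end{theorem}

These amplitudes obey \eqref{unit} exactly, so they pass the constraints on any
grid of energies and spins. It follows that no dual formulation based only on
(i)--(iii), such as the one called for in \cite{GPV}, can exclude any point of
the plane.

The proof, in section \ref{sec:construction}, shows what is missing from
(i)--(iii). Away from the forward and backward directions, the physical
amplitude can be changed almost at will by analytic functions that are very large
where two Mandelstam invariants are positive. This suggests keeping track of the
size of the amplitude there. Let
\begin{equation}
M_0=\tfrac13(T^0+2T^2)\big|_{t=0},\qquad M_t=\tfrac12(T^1+T^2)\big|_{t=0},
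\qquad \Sigma=\IM(M_0+M_t).
\end{equation}
Define $K\in[0,\infty]$ as the smallest number such that
\begin{equation}
|\IM Z(s+i0,t,u-i0)|\le K\,t^2\left[\frac{\Sigma(s)}{s^2}+\frac{\Sigma(u)}{u^2}
\right]\qquad\text{for } s,u>0,\quad s+u\le f_\pi^2,\label{Kdef}
\end{equation}
where $Z$ is any of $A(s|t,u)$, $A(t|s,u)$, $A(u|s,t)$. By \eqref{chiral}, $K$
is finite whenever $\Sigma$ has no zero in $(0,f_\pi^2]$. The one-loop terms
alone give $K=3/16$.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that every admissible amplitude with
$K<\infty$ satisfies
\begin{equation}
\beta\ge-\frac{\log R}{48\pi^2}-C,\qquad
\alpha+2\beta\ge-\frac{\log R}{16\pi^2}-C,\label{bounds}
\end{equation}
where $R=(1+K)\big[1+\max(\alpha+3\beta,0)+\log(1+K)\big]$.
\end{theorem}

If $\beta\le0$ or $\alpha+2\beta\le0$, then $\alpha+3\beta\le|\alpha|$. Hence
\eqref{bounds} implies
\begin{equation}
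\beta\ge-\frac{\log(1+|\alpha|)}{48\pi^2}-C_K,\qquad
\alpha+2\beta\ge-\frac{\log(1+|\alpha|)}{16\pi^2}-C_K,\label{asym}
\end{equation}
with $C_K$ depending only on $K$. These are the loop-corrected forms of the
positivity bounds of \cite{PT,Adams}. They were proposed in \cite{GPV}, for
$\alpha\to+\infty$ and $\alpha\to-\infty$ respectively, on the basis of a scaling
hypothesis. The numerical evidence for the second was inconclusive. We find that
both are true at bounded $K$, with the proposed coefficients, and that both are
false without a further condition. Theorem \ref{thm2} also gives the cost of the
amplitudes in Theorem \ref{thm1}: sending $\beta\to-\infty$ at fixed $\alpha$
requires $K\log K\gtrsim e^{48\pi^2|\beta|}$. The proof is in appendix
\ref{ap:disp}. It makes no assumption about the energy up to which
\eqref{chiral} is accurate.

The results have the following limits. Theorem \ref{thm1} concerns the
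conditions (i)--(iii), and does not say that every point comes from a quantum
field theory. We do not estimate the $\Nmax$ it requires, and there is no
conflict with the data at $\Nmax\le23$. In Theorem \ref{thm2} we have not
evaluated $C$, and we do not prove that \eqref{asym} is saturated.

\section{Construction and some grey discs}\label{sec:construction}

We use the variables
\begin{equation}
\rho_s=\frac{1-\sqrt{-s}}{1+\sqrt{-s}},\qquad
\chi_s=\tfrac14(1-\rho_s)^2(2-\rho_s)=-s-3s^2+O(|s|^{5/2}).
\end{equation}
The value of $f_\pi$ in these units is arbitrary; \cite{GPV} takes
$f_\pi=1/4$.\footnote{Our $\chi$ is that of \cite{GPV}, with the sign of the
cubic term chosen so that the expansion quoted there holds.} The ansatz is
\begin{gather}
A=L+B,\qquad B=F(s,t)+F(s,u)+H(t,u),\qquad H(t,u)=H(u,t),\label{ansatz}\\
L=-\frac{3\chi_s^2\log\chi_s+(\chi_t-\chi_u)(\chi_t\log\chi_t-\chi_u\log\chi_u)}
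{96\pi^2f_\pi^4},\nonumber
\end{gather}
where $F$ and $H$ are real polynomials of degree at most $\Nmax$ in the $\rho$
variables, constrained by \eqref{chiral}. Every such $A$ is bounded and has
property (i).

Until the last step we let $F$ and $H$ be real power series whose coefficients
$F_{ab},H_{ab}$ fall faster than any power. We then call $B$ \emph{smooth}. The
term $L$ can also be written as $F_L(s,t)+F_L(s,u)+H_L(t,u)$, and we fix one way
of doing so, with $F_L$ independent of $t$. We call $B$, or $L+B$,
\emph{decaying} if its two-variable functions vanish at $\rho=(-1,-1)$ together
with their first $\rho$-derivatives.

We write $E=\sqrt s$ and $\hat g(s)=\IM g(s+i0)$. A function specified by its
density $\hat g$ means $g(s)=\frac1\pi\int_0^\infty ds'\,\hat g(s')/(s'-s)$. If
$\hat g$ extends to a smooth odd function of $E$ with compact support, then $g$
has rapidly falling $\rho$-coefficients and is $O(1/s)$ at infinity. We fix a
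smooth cutoff $0\le\omega\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$. Positive constants $c,C$ never depend on $E$ or $\ell$.

Two functions with positive density will be useful:
\begin{equation}
q(s)=\frac{1+\rho_s}2,\quad \hat q=\frac E{1+E^2};\qquad\quad
p(s)=\frac{3-\chi_s}8,\quad \hat p=\frac{E^5}{(1+E^2)^3}.
\end{equation}
For a function of the angle let $f_\ell=\int_{-1}^1d\cos\theta\,P_\ell\,f$, and
let $q_\ell$ be this projection of $q(t)$. We will satisfy unitarity with a
margin proportional to
\begin{equation}
m_\ell\equiv\hat p(s)\,q_\ell\ \ge\ c\,\frac{\min(E^6,E^{-2})}{(1+\ell)^3}.
\label{margin}
\end{equation}
Also $m_\ell\le2$, and $m_0\ge cE^5$ for $E\le1$. Errors will be measured in the
norm
\begin{equation}
\|f\|=\sup|f|+\sup|f'|+\sum_{j=2}^4\sup\,(\sin\theta)^{j-3/2}|f^{(j)}|,
\end{equation}
where derivatives are in $\theta\in(0,\pi)$. This norm is controlled by the $C^4$
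norm, obeys $\|fg\|\le C\|f\|\|g\|$, and is finite for
$\sin^2\frac\theta2\log\sin\frac\theta2$. So for $L+B$ the norms $\|T^I\|$ are
bounded on compact sets of $s>0$.

We need three lemmas. The first two are proved in appendix \ref{ap:pw}, along
with the properties of $m_\ell$.

\begin{lemma}\label{spin}
Let $b_\ell=4/[(2\ell-1)(2\ell+1)(2\ell+3)]$. Then
\[
f_\ell=-2\big[f'(0)-(-1)^\ell f'(\pi)\big]b_\ell+O\big(\|f\|(1+\ell)^{-7/2}\big).
\]
In particular $|f_\ell|\le C\|f\|(1+\ell)^{-3}$.
\end{lemma}

\begin{lemma}\label{high}
If $A=B$ or $A=L+B$ is decaying, with $B$ smooth, then for $E\ge1$
\[
|\IM t^I_\ell|\le C_A\,m_\ell,\qquad
|t^I_\ell|\le C_A\min\big(q_\ell,\,E^{-2}\log2E\big).
\]
For $A=B$ one can take $C_A=C\sum(1+a+b)^2(|F_{ab}|+|H_{ab}|)$.
\end{lemma}

The third lemma is the main tool and is proved in appendix \ref{ap:approx}. It
allows real and imaginary parts to be prescribed independently at non-forward
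angles.

\begin{lemma}\label{approx}
Let $h^I(s,\theta)$, $I=0,1,2$, be complex $C^\infty$ functions with compact
support in $\{s>0,\ 0<\theta<\pi\}$, such that
$h^I(s,\pi-\theta)=(-1)^Ih^I(s,\theta)$. For every $\epsilon>0$ there is a
smooth decaying $B$, vanishing faster than any power of $\mu$ at the origin, with
\[
\|T^I[B]-h^I\|\le\epsilon\min(E^6,E^{-2})\qquad\text{for all }E>0 .
\]
\end{lemma}

We now prove Theorem \ref{thm1} in four steps.

\paragraph{Step 1: positive imaginary parts.}
We dominate unwanted terms by a positive double spectral density, an idea
familiar from constructions for massive particles (see \cite{Kupsch} and
references therein). A polynomial can have any finite set of Taylor coefficients
at two distinct points. So we can choose a polynomial $B_1$ such that $L+B_1$ is
decaying and
\begin{equation}
B_1=(s-u)(-t)^{3/2}+(s-t)(-u)^{3/2}+O(\mu^3).
\end{equation}
The displayed terms contribute $2E^5\cos\theta$ to $\IM T^1$ and nothing to
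$\IM T^{0}$ or $\IM T^{2}$. At small $E$,
\[
\IM\chi_s=O(E^5),\quad \IM(\chi_s\log\chi_s)=\pi E^2+O(E^4),\quad
\IM(\chi_s^2\log\chi_s)=-\pi E^4+O(E^6).
\]
Therefore, up to terms of norm $O(E^6)$,
\[
\IM T^I[L]=\frac{s^2}{96\pi f_\pi^4}\,(12,\ \cos\theta,\ 3).
\]
The partial waves of the right side are $\frac12(\tau^I_\ell)^2$, where
$\tau^I_\ell$ are those of $T^I_{\rm tree}=(2,\cos\theta,-1)\,s/f_\pi^2$. Lemmas
\ref{spin} and \ref{high} give, for $L+B_1$,
\begin{equation}
\IM t^I_\ell\ge-Cm_\ell+\Big[\tfrac12(\tau^I_\ell)^2+\frac{E^5}{24\pi}
\delta_{\ell1}\Big]\mathbf 1_{E\le1}.
\end{equation}

Next consider the smooth decaying amplitude
\begin{equation}
B_+=q(s)\,[p(t)+p(u)]+r(s),\qquad \hat r(s)=-\hat q(s)\,\omega(s)\,\frac{6-s}8 .
\end{equation}
The function $r+q\,(6-s)/8$ is bounded and has no cut near $s=0$, so it is
analytic there. Since $p(t)+p(u)=(6-s)/8+\frac38(t^2+u^2)+O(\mu^{5/2})$, the
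amplitude $B_+$ is a quadratic polynomial up to $O(\mu^{5/2})$. Its imaginary
parts are
\begin{gather*}
\IM T^1=\hat p\,[q(t)-q(u)],\qquad \IM T^2=\hat p\,[q(t)+q(u)],\\
\IM T^0=\IM T^2+3\hat q\,\Big[p(t)+p(u)-\omega(s)\frac{6-s}8\Big].
\end{gather*}
The last bracket is non-negative, because $p$ is positive and convex on the
negative axis, with tangent $(3+t)/8$ at the origin. Its projections on even
$\ell\ge2$ are positive by \eqref{FG}. Thus
$\IM t^I_\ell[B_+]\ge m_\ell/16\pi$. For large $\kappa$, the amplitude
$A_1=L+B_1+\kappa B_+$ satisfies
\begin{equation}
\IM t^I_\ell\ge m_\ell+\Big[\tfrac12(\tau^I_\ell)^2+\frac{E^5}{24\pi}
\delta_{\ell1}\Big]\mathbf 1_{E\le1}\qquad\text{for all }E,\ell,I.\label{pos}
\end{equation}
In particular $\IM T^I|_{t=0}$ is positive for all $s>0$, and is at least $cs^2$
for $s\le1$.

\paragraph{Step 2: the low energy constants.}
The expansion of $A_1$ differs from \eqref{chiral} by a real combination of $1$,
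$s$, $s^2$ and $t^2+u^2$. We remove the difference while keeping the
\emph{forward} imaginary parts positive.

Let $V\ne0$ have a smooth density $\hat V\ge0$ supported in $(1,2)$. Consider the
three amplitudes
\begin{gather*}
V(s),\qquad\qquad V(t)+V(u),\\
V(s)V(t)+V(t)V(u)+V(u)V(s)-[V(0)+V(-2)]\,[V(s)+V(t)+V(u)].
\end{gather*}
Their forward imaginary parts in the three isospin channels are
\[
(3,0,0)\,\hat V,\qquad(2,0,2)\,\hat V,\qquad(5,0,2)\,\hat V(s)\,[V(-s)-V(-2)],
\]
and all are non-negative. Their coefficients of $1$ and $s$ are
\[
\big(V(0),V'(0)\big),\qquad\big(2V(0),-V'(0)\big),\qquad\big(-3V(0)V(-2),0\big).
\]
Since $V(0)$, $V'(0)$ and $V(-2)$ are positive, non-negative combinations of these
vectors fill the plane. We add such a combination to $A_1$ to obtain the leading
term $s/f_\pi^2$.

By imposing three independent moment conditions, choose a smooth real density
supported in $(1,2)$ for which $W_1(s)=s^2+O(s^3)$. Set
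\begin{equation}
W(s)=\frac1n\sum_{j=1}^n4^{-j}\,W_1(2^js)=s^2+O(s^3).
\end{equation}
The densities of the terms have disjoint supports in $(2^{-n},1)$, so
$|\hat W|\le Cs^2/n$ with $C$ independent of $n$. Adding
$\delta\alpha\,W(s)+\delta\beta\,[W(t)+W(u)]$ shifts the two quadratic
coefficients by any prescribed amounts. For large $n$ it preserves forward
positivity.

Call the result $A_2$. It is decaying, it has the expansion \eqref{chiral} with
the required $\alpha,\beta$, and $\IM T^I|_{t=0}>0$ for all $s>0$. Inequality
\eqref{pos} still holds outside $[2^{-n},2]$.

\paragraph{Step 3: restoring unitarity.}
We first show that $A_2$ can violate unitarity only for finitely many spins and
in a compact range of energies.

At small $E$ we have $\|T^I-T^I_{\rm tree}\|=O(E^4|\log E|)$. For $L$ this is seen
from its formula. For the remainder it follows from Taylor's theorem, since the
remainder is smooth in $(E,\theta)$. By \eqref{pos} and Lemma \ref{spin},
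\[
U^I_\ell\ge2m_\ell+\frac{E^5}{12\pi}\delta_{\ell1}
-CE^6|\log E|\,\mathbf 1_{\ell\le1}-C\frac{E^8\log^2E}{(1+\ell)^6}.
\]
At large $E$, Lemma \ref{high} gives
$|t^I_\ell|^2\le Cq_\ell E^{-2}\log2E\le Cm_\ell E^{-1}\log2E$. So there are
$0<s_-<s_+$ such that $U^I_\ell\ge m_\ell$ for all spins when $s\le s_-$ or
$s\ge s_+$.

Let $J=[s_-/2,2s_+]$. Step 2 changed $\IM T^I$ by smooth functions of
$\cos\theta$, whose $\theta$-derivatives vanish at $0$ and $\pi$. By Lemma
\ref{spin}, on $J$ we have
\[
U^I_\ell\ge2m_\ell-C\ell^{-7/2}-C\ell^{-6}\ge m_\ell\qquad\text{for }\ell>\ell_0,
\]
provided $\ell_0$ is large.

We replace the remaining partial waves by a grey disc with the same forward
amplitude:
\begin{equation}
\bar t^{\,I}(s)=\frac1{d_I}\sum_{\ell\le\ell_0}(2\ell+1)\,t^I_\ell(s),\qquad
d_I=\sum_{\ell\le\ell_0}(2\ell+1).
\end{equation}
As $\ell_0\to\infty$, $d_I\bar t^{\,I}$ tends to $T^I|_{t=0}/16\pi$ uniformly on
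$J$. The limit has positive imaginary part, so $\IM\bar t^{\,I}\ge c/d_I$ while
$|\bar t^{\,I}|^2\le C/d_I^2$. We increase $\ell_0$ until
$2\IM\bar t^{\,I}>|\bar t^{\,I}|^2$ on $J$.

Take a smooth $0\le\psi(s)\le1$ that is supported in $J$ and equals $1$ on
$[s_-,s_+]$. Define
\begin{equation}
h^I=16\pi\,\psi(s)\sum_{\ell\le\ell_0}(2\ell+1)\,
(\bar t^{\,I}-t^I_\ell)\,P_\ell(\cos\theta).
\end{equation}
Because $U$ is a concave function of the partial wave, the partial waves of
$T^I+h^I$ obey $U^I_\ell\ge c\,m_\ell$ for all $s,\ell,I$.

The functions $h^I$ are smooth in $s$ and polynomial in $\cos\theta$, and they
vanish at $\cos\theta=\pm1$. Hence
$\|h^I\,\omega(\sin\theta/\eta)\|=O(\eta^{1/2})$, uniformly on $J$. We take $\eta$
small and apply Lemma \ref{approx} to $h^I\,[1-\omega(\sin\theta/\eta)]$. Adding
the resulting amplitude to $A_2$ gives a decaying amplitude $A_3=L+B_3$ with the
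same low energy expansion. By Lemma \ref{spin} and \eqref{margin}, its partial
waves differ from those of $T^I+h^I$ by at most $\epsilon m_\ell$, where
$\epsilon$ is as small as we like. So, with a smaller $c>0$,
\begin{equation}
U^I_\ell[A_3]\ge c\,m_\ell\qquad\text{for all }s,\ell,I.\label{strict}
\end{equation}

\paragraph{Step 4: finite $\Nmax$.}
Truncate the two power series in $B_3$ at degree $\Nmax$. Then add polynomials of
fixed degree, symmetric in the case of $H$, that restore the Taylor coefficients
through order five at $(1,1)$ and through order one at $(-1,-1)$. The total change
$D$ is smooth and decaying. As $\Nmax\to\infty$ its coefficients tend to zero in
every polynomially weighted $\ell^1$ norm. Let $e^I_\ell$ be its partial waves.

For $E\le1$, Taylor's theorem gives $\|T^I[D]\|\le o(1)E^6$, and therefore
$|e^I_\ell|\le o(1)m_\ell$. For $E\ge1$, Lemma \ref{high} gives
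\[
|\IM e^I_\ell|\le o(1)\,m_\ell,\qquad
|e^I_\ell|\,(2|t^I_\ell|+|e^I_\ell|)\le o(1)\,q_\ell E^{-2}\log2E\le o(1)\,m_\ell .
\]
In both ranges $U^I_\ell$ changes by $o(1)m_\ell$, uniformly in $E$ and $\ell$. By
\eqref{strict}, the amplitude $A_3+D$ is admissible for large finite $\Nmax$. This
proves Theorem \ref{thm1}.\qed

\medskip
Masslessness enters through \eqref{margin}. The $t$-channel cut reaches $t=0$, so
the margin falls only as a power of the spin and can absorb an error that is small
in a finite number of derivatives. With a mass gap the partial waves fall
exponentially and the argument does not apply, in agreement with \cite{LM,GS}.
Like generic members of the ansatz, our amplitudes have $\sqrt{-t}$ singularities
and are inelastic at order $s^{5/2}$. In chiral perturbation theory particle
production begins at order $s^4$. We leave open whether imposing such finer
information, in place of a value of $K$, would give a bound.

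\appendix
\section{Partial wave estimates}\label{ap:pw}

\subsection{Large spin}

To prove Lemma \ref{spin}, write
\[
f=2f'(0)\sin\tfrac\theta2-2f'(\pi)\cos\tfrac\theta2+a+b\cos\theta+g,
\]
with $a,b$ chosen so that $g(0)=g(\pi)=0$. The projections of $\sin\frac\theta2$
and $\cos\frac\theta2$ are $-b_\ell$ and $-(-1)^\ell b_\ell$, which gives the main
term. Since $g'$ also vanishes at both ends,
$|g^{(j)}|\le C\|f\|(\sin\theta)^{3/2-j}$ for $0\le j\le4$.

Split $g$ smoothly into dyadic pieces supported where $\sin\theta$ is comparable
to $\eta=2^{-k}$. Using $|P_\ell|\le1$, the projection of one piece is at most
$C\|f\|\eta^{7/2}$. Integrating by parts twice with the Legendre operator
$\partial_\theta^2+\cot\theta\,\partial_\theta$ shows that it is also at most
$C\|f\|\eta^{7/2}(\eta\ell)^{-4}$. Summing the smaller bound over $k$ gives
$C\|f\|(1+\ell)^{-7/2}$.\qed

\subsection{The margin and high energies}

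For a function $g(t)$ given by its density, the Froissart--Gribov formula reads
\begin{equation}
g_\ell=\frac4\pi\int_0^\infty dv\;\hat g(sv)\,Q_\ell(1+2v),\qquad Q_\ell>0 .
\label{FG}
\end{equation}
Since $\hat q(sv)=E\sqrt v/(1+E^2v)$, it implies
$q_\ell\ge\min(E,E^{-1})\,q_\ell|_{E=1}$. At $E=1$ each $q_\ell$ is positive, and
Lemma \ref{spin} gives $q_\ell=b_\ell+O(\ell^{-7/2})$. Together with
$\hat p\ge\frac18\min(E^5,E^{-1})$, this proves \eqref{margin}. The other stated
properties of $m_\ell$ follow from $q_\ell\le q_0$ and $2/(1+E)\le q_0\le2$.

For Lemma \ref{high}, separate $F(s,\infty)$ and $F(\infty,t)$ from each
two-variable function. Then $T^I$ is an absolutely convergent real combination of
terms $g(v)$ and $g_1(v)g_2(v')$, where $v\ne v'$ are among $s,t,u$ and
\[
|g|\le|q|^2,\qquad|g_i|\le|q|,\qquad|\hat g|,\ |\hat g_i|\le\hat q .
\]
Indeed, a function that is Lipschitz in $\rho$, obeys Schwarz reflection and
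vanishes at $\rho=-1$ satisfies the last two bounds up to twice its Lipschitz
constant. This applies to $\rho^a-(-1)^a$, and to $\chi$, $\chi\log\chi$ and
$\chi^2\log\chi$ minus their values at infinity. The first bound expresses the
decay condition. For $A=B$ the sum of the absolute values of the coefficients is
bounded as stated in the lemma.

For $E\ge1$ we have $\hat q\le4\hat p$, $|q(\pm s)|\le1/E$ and
$q_\ell\le q_0\le4/E$. Up to $t\leftrightarrow u$ there are four types of term.
\begin{itemize}
\item $g(s)$ contributes only to $\ell=0$, where it is at most $E^{-2}$. This is
bounded by $8m_0$ and by $q_0$.
\item $g(t)$ is real. Its projection is at most $q_\ell$ by \eqref{FG}. It is also
at most $\int d\cos\theta\,q(t)^2\le2E^{-2}\log(1+E^2)$.
\item The projection of $g_1(s)g_2(t)$ has modulus at most $q_\ell/E$. Its
imaginary part is at most $\hat q\,q_\ell\le4m_\ell$ in absolute value.
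\item $g_1(t)g_2(u)$ is real. Its projection is at most $2q(-s)\,q_\ell$, by
\eqref{FG} and
\[
\frac1{(t'-t)(u'-u)}=\frac1{s+t'+u'}\Big(\frac1{t'-t}+\frac1{u'-u}\Big).
\]
\end{itemize}
Adding these bounds proves the lemma.\qed

\section{Approximation in the physical region}\label{ap:approx}

We prove Lemma \ref{approx} with a Gaussian kernel, following the method of
Weierstrass and of Baouendi and Treves \cite{BT}. The point specific to scattering
is that one choice of phase isolates a physical region from all its crossed and
conjugate images. A related observation in the massive bootstrap is due to He and
Kruczenski \cite{HK}, who regularize the primal problem because the physical
amplitude is insensitive to large changes of the double spectral density.

\subsection{A kernel that sees one channel}

Let $\zeta=(\log(-s),\log(-t),\log(-u))$, regarded as three independent variables.
The physical region at $s+i0$ is the surface
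\[
\zeta=\xi(w)-(i\pi,0,0),\qquad\xi(w)=\big(\log(e^{w_2}+e^{w_3}),\,w_2,\,w_3\big),
\qquad w=(w_2,w_3)\in\mathbb R^2 .
\]
Let $h(w)$ be smooth with compact support. The two components of
$\nabla\xi_1=(|t|/s,|u|/s)$ are at most $1-\eta$ on that support, for some
$0<\eta<1$. For $v$ in the support put $\delta=\zeta+(i\pi,0,0)-\xi(v)$ and
$\varepsilon=\eta/4\pi$. Define
\begin{gather}
\phi(\zeta,v)=i\big[\delta_1-\nabla\xi_1(v)\cdot(\delta_2,\delta_3)\big]
-\varepsilon\,(\delta_1^2+\delta_2^2+\delta_3^2),\\
\Psi_n(\zeta)=n\int d^2v\;g(v)\,e^{n\phi(\zeta,v)},
\end{gather}
where $g$ is smooth and has the same support as $h$. Each $\Psi_n$ is entire. On
$|\IM\zeta_j|\le\pi$ it has Gaussian decay in $\RE\zeta$, as do its derivatives.

On the physical region at $s+i0$, Taylor's formula gives
\[
\phi=-(w-v)^T\,\Gamma(w,v)\,(w-v).
\]
The symmetric matrix $\Gamma$ is smooth with bounded derivatives, and
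$\RE\Gamma\ge\varepsilon$. Substituting $v=w+y/\sqrt n$, we find that
\[
\Psi_n\to g(w)\,G(w),\qquad G(w)=\int d^2y\;e^{-y^T\Gamma(w,w)y},
\]
uniformly on compact sets and with all derivatives. The function $G$ is smooth
and has no zeros, because $G^2=\pi^2/\det\Gamma(w,w)$. We choose $g=h/G$. At
distance $d\ge1$ from the support, $|e^{n\phi}|\le e^{-n\varepsilon d^2}$.

There are five other physical boundary values. At $s-i0$ we have
$\IM\delta=(2\pi,0,0)$. In the $t$- and $u$-channel physical regions we have
$\IM\delta=(\pi,\pm\pi,0)$ and $(\pi,0,\pm\pi)$. In all five cases
\begin{equation}
\RE\phi\le\max\big(-2\pi+4\pi^2\varepsilon,\ -\pi\eta+2\pi^2\varepsilon\big)
-\varepsilon|\RE\delta|^2=-\frac{\pi\eta}2-\varepsilon|\RE\delta|^2 .
\end{equation}

Now set $\Phi(s,t,u)=\Psi_n(\zeta)+\overline{\Psi_n(\bar\zeta)}$, which obeys
Schwarz reflection. As $n\to\infty$ it tends to $h$ in the $s$-channel physical
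region and to zero in the two crossed ones. By the Gaussian bounds, the convergence
remains uniform after taking any number of derivatives in the logarithmic
variables and multiplying by any real powers of $|s|,|t|,|u|$. Since
$\partial_\theta=\cot\frac\theta2\,\partial_{w_2}-\tan\frac\theta2\,\partial_{w_3}$,
this includes convergence in the weighted norm of the lemma.

\subsection{Crossing and the form of the ansatz}

Let $\Phi_1$ and $\Phi_2$ be built in this way from $(h^0-h^2)/3$ and
$(h^1+h^2)/2$. The function
\[
B(s|t,u)=\tfrac12\big[\Phi_1(s,t,u)+\Phi_1(s,u,t)\big]+\Phi_2(t,s,u)+\Phi_2(u,s,t)
\]
is symmetric in $t,u$, and its isospin amplitudes tend to $h^I$. We fix $n$ large
enough for the required accuracy. By Gaussian decay, $B$ vanishes faster than any
power of $\mu$.

It remains to show that $B$ is smooth and decaying in the sense of section
\ref{sec:construction}. Cauchy's formula in each variable gives
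\[
B=\frac1{\pi^3}\int_{\mathbb R_+^3}ds'\,dt'\,du'\,
\frac{\Delta(s',t',u')}{(s'-s)(t'-t)(u'-u)} .
\]
The density $\Delta$ is real, and it has Gaussian decay in the logarithms together
with all its derivatives. For $s+t+u=0$, insert
\[
1=\frac{(s'-s)+(t'-t)+(u'-u)}{s'+t'+u'} .
\]
This writes $B$ in the form \eqref{ansatz}, as a sum of three double dispersive
integrals. Their densities are smooth and vanish to all orders at $0$ and $\infty$.
In the angles defined by $\rho=e^{i\varphi}$, each density is therefore a series
$\sum_{a,b\ge1}c_{ab}\sin a\varphi_1\sin b\varphi_2$ with real, rapidly falling
coefficients. The corresponding integral is
\[
\sum_{a,b\ge1}c_{ab}\,[\rho_1^a-(-1)^a]\,[\rho_2^b-(-1)^b],
\]
which is smooth and decaying.\qed

\section{Logarithmic bounds from dispersion relations}\label{ap:disp}

Here we prove Theorem \ref{thm2}. We take $f_\pi=1$, and no constant depends on
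the amplitude. The starting point is the sum rule of \cite{GPV}. We combine it with
fixed-$t$ dispersion relations, as in Roy's equations \cite{Roy}, and with a
tangent to the unitarity constraint, as in dual methods \cite{LM,GS}.

\subsection{Forward amplitudes and unitarity}

Let $M$ be $M_0$ or $M_t$. In the upper half plane
$M(-\bar s)=\overline{M(s)}$, and
\[
M=2\gamma s^2-\nu s^2[\log s+\log(-s)]+O(|s|^{5/2}).
\]
Here $(\gamma,\nu)=(\alpha+2\beta,\frac1{16\pi^2})$ for $M_0$ and
$(\gamma,\nu)=(\beta,\frac1{48\pi^2})$ for $M_t$. Cauchy's theorem for $M/s^3$
gives \cite{GPV}
\begin{equation}
\gamma=\lim_{s_0\to0}\Big[\frac1\pi\int_{s_0}^\infty\frac{ds}{s^3}\IM M
+\nu\log s_0\Big].\label{sumrule}
\end{equation}
The function $\IM T^I$ is continuous in the angle and has non-negative Legendre
coefficients. So its series converges absolutely, and
$|\IM T^I|\le\IM T^I|_{t=0}$ at physical angles. By \eqref{unit} and Parseval's
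identity,
\[
\IM T^I|_{t=0}\ge\frac1{64\pi}\int d\cos\theta\,|T^I|^2\ge\frac1{64\pi}\int
d\cos\theta\,\Big[(T^I_{\rm tree})^2+2T^I_{\rm tree}\RE(T^I-T^I_{\rm tree})\Big].
\]
It follows that
\begin{equation}
\IM M\ge\pi\nu s^2+s\,Y(s).\label{tangent}
\end{equation}
Here $Y$ is a fixed linear combination of the $\ell=0$ and $\ell=1$ projections of
the real parts of
\[
X_1=A(t|s,u)-t,\qquad X_2=A(s|t,u)+A(t|s,u)+A(u|s,t).
\]
Both functions are symmetric under $s\leftrightarrow u$ and are $o(\mu)$ at the
origin.

\subsection{Real parts at finite angle}

We will control $Y$ in terms of
\begin{equation}
\cN(\lambda)=\int_0^\infty\frac{ds}{s^3}\,\Sigma(s)\,\min\big(1,\sqrt{s/\lambda}\big).
\end{equation}
This integral is finite by (i) and (ii), and $\sqrt\lambda\,\cN(\lambda)$ is
non-decreasing. Let $w(a,b)$ be real, smooth on the closed quadrant $a,b\ge0$, and
supported in $[0,1]^2$. It need not vanish on the axes. Write
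\[
\langle w,X\rangle_\lambda=\int da\,db\;w(a,b)\,\RE X\big|_{t=-\lambda a,\ u=-\lambda b}\,.
\]

\begin{lemma}\label{real}
For $X=X_1,X_2$ and $0<\lambda\le1$,
\begin{equation}
|\langle w,X\rangle_\lambda|\le C_w\,(1+K)\,\lambda^2\cN(\lambda).\label{key}
\end{equation}
\end{lemma}

\begin{proof}
We enlarge the class of test functions in three stages.

(a) Suppose $\int w\,db=\int b\,w\,db=0$ for each $a$. Let $Z$ be any of the three
functions in \eqref{Kdef}. Use its twice subtracted dispersion relation at fixed
$t=-\lambda a$. The subtraction terms are affine in $b$ and drop out, leaving
\[
\langle w,Z\rangle_\lambda=\frac1\pi\int_0^1da\int_{\mathbb R}db'\;k(a,b')\,\IM Z,
\qquad k(a,b')={\rm P}\!\!\int db\,\frac{w(a,b)}{b'-b}.
\]
Here $w$ is extended by zero to $b<0$, and $Z$ is evaluated at
$s=\lambda x+i0$, $u=\lambda y-i0$, with $x=a+b'$ and $y=-b'$. The kernel has at
most a logarithmic singularity where $w$ jumps, and two of its moments vanish. In
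particular
\begin{equation}
|k|\le C_w\,\frac{1+|x|^{-1/2}+|y|^{-1/2}}{(1+|x|+|y|)^3}.\label{kernel}
\end{equation}
In the $s$- and $u$-channel physical regions, $|\IM Z|$ is at most $\Sigma(s)$ and
$\Sigma(u)$ respectively. Between them we use \eqref{Kdef}. On the whole line,
therefore,
\[
|\IM Z|\le(1+K)\sum_{v=x,y}\mathbf 1_{v>0}\;\Sigma(\lambda v)\max(1,v^{-2}).
\]
In each term we integrate over $a=x+y\in[0,1]$ at fixed $v$. This gives
\[
|\langle w,Z\rangle_\lambda|\le C_w(1+K)\int_0^\infty dv\,\Sigma(\lambda v)
\min(v^{-5/2},v^{-3})=C_w(1+K)\,\lambda^2\cN(\lambda).
\]
The tree term in $X_1$ also drops out, so \eqref{key} holds for these $w$.
Exchanging $t$ and $u$ permutes the three functions $Z$. Hence \eqref{key} also
holds if $\int w\,da=\int a\,w\,da=0$ for each $b$.

(b) Suppose only that $\int w\,db=0$ for each $a$. By the $s\leftrightarrow u$
symmetry, $\RE X$ is even under $b\to-a-b$. We may thus replace $w$ by its even
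part under this reflection, for which both moments in $b$ vanish. The new kernel
still obeys \eqref{kernel}, so \eqref{key} holds.

More generally, suppose $\iint w=\iint a\,w=0$. Let $\bar w(a)=\int w\,db$, and let
$\varphi(b)$ be a bump function in $(0,1)$ with unit integral. Then
$w-\bar w\varphi$ is of the type just treated, and $\bar w\varphi$ is covered by the
last statement in (a). So \eqref{key} holds again.

(c) For arbitrary $w$ put $g(\lambda)=\langle w,X\rangle_\lambda$. The combination
\[
d(\lambda)=g(\lambda)-3g(\lambda/2)+2g(\lambda/4)
\]
equals $\langle\tilde w,X\rangle_\lambda$ with
$\tilde w(a,b)=w(a,b)-12w(2a,2b)+32w(4a,4b)$. This test function annihilates affine
functions, so (b) applies to it. Since $g(\lambda)=o(\lambda)$, the recursion can be
solved from the origin:
\[
g(\lambda)=\sum_{j\ge0}(2^{j+1}-1)\,d(2^{-j}\lambda).
\]
Monotonicity of $\sqrt\lambda\,\cN$ gives
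$|d(2^{-j}\lambda)|\le C_w(1+K)\,2^{-3j/2}\lambda^2\cN(\lambda)$. The series
converges and yields \eqref{key}.
\end{proof}

\subsection{Closing the estimate}

Let $0<\Lambda\le1$. Write $\omega(s/\Lambda)$ as the sum of
$\omega(s/\lambda)-\omega(2s/\lambda)$ over $\lambda=2^{-j}\Lambda$, $j\ge0$. The
integral of one such piece against $Y/s^2$ is a sum of terms
$\lambda^{-1}\langle w,X\rangle_\lambda$, with test functions independent of
$\lambda$. By Lemma \ref{real},
\[
\Big|\int_0^\infty\frac{ds}{s^2}\,\omega(s/\Lambda)\,Y(s)\Big|
\le C(1+K)\sum_\lambda\lambda\,\cN(\lambda)\le C(1+K)\,\Lambda\,\cN(\Lambda).
\]
In \eqref{sumrule} we use \eqref{tangent} on the part weighted by
$\omega(s/\Lambda)$, and $\IM M\ge0$ on the rest of $(0,\Lambda)$. The result is
\begin{equation}
\gamma\ge\nu\log\frac\Lambda2+\frac1\pi\int_\Lambda^\infty\frac{ds}{s^3}\IM M
-C(1+K)\,\Lambda\,\cN(\Lambda).\label{master}
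\end{equation}

This inequality also bounds its own error term. Let $P=1+\max(\alpha+3\beta,0)$.
Adding \eqref{master} for $M_0$ and $M_t$ at a scale $\lambda\le\Lambda$ gives
\[
\int_\lambda^\infty\frac{ds}{s^3}\,\Sigma(s)\le
C\Big[P+\log\frac1\lambda+(1+K)\,\Lambda\,\cN(\Lambda)\Big].
\]
Average over $0<\lambda<\Lambda$ with the probability measure
$d\lambda/(2\sqrt{\lambda\Lambda})$. The left side becomes $\cN(\Lambda)$. So, for
an absolute constant $C_1\ge1$,
\[
\cN(\Lambda)\le C_1\Big[P+\log\frac1\Lambda+(1+K)\,\Lambda\,\cN(\Lambda)\Big].
\]
Choose $\Lambda=1/(2C_1R)$, where $R=(1+K)[P+\log(1+K)]$. The last term is then at
most $\cN(\Lambda)/2$, and since $\cN(\Lambda)$ is finite,
\[
\cN(\Lambda)\le2C_1\big[P+\log(2C_1R)\big]\le C\big[P+\log(1+K)\big].
\]
Thus $(1+K)\Lambda\,\cN(\Lambda)\le C$. Dropping the non-negative integral in
\eqref{master} gives $\gamma\ge-\nu\log R-C$ for both forward amplitudes. This
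proves Theorem \ref{thm2}.\qed

\end{document}
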